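\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{lmodern}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Mc}{\mathcal{M}^c_+}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bl}{\overline{\lambda}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}
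\DeclareMathOperator{\Div}{div}

\begin{document}
\title{Maximal measures and nonexistence of maximal metrics for Paneitz eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every conformal class on a closed surface contains a metric, possibly with conical points, that maximizes
the first normalized Laplace eigenvalue. We show that the four-dimensional counterpart of this theorem,
for the Paneitz operator, is false. On every closed four-manifold and for every $K$, there is an open and
$C^0$-dense set of metrics whose conformal classes contain no maximal metric for any positive eigenvalue
of index at most $K$. We also prove the existence and regularity theorems that take its place. If the
operator is nonnegative with only constants in its kernel, the first conformal eigenvalue is attained by a
measure whenever it exceeds its spherical value. Every maximizing measure comes from a $C^{1,1}$ solution
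of a vector-valued obstacle problem. The starting point is Vinokurov's first-variation formula at the edge
of the essential spectrum.
\end{abstract}
\tableofcontents

\section{Introduction and main results}

\subsection{Weighted optimization of Paneitz eigenvalues}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $4$, and put $\Delta=\Div\nabla$.
The Paneitz operator \cite{Pan} and its energy are
\[
  P_g\phi=\Delta^2\phi-\Div(T_g\nabla\phi),\qquad
  E_g(\phi,\psi)=\int_M\big(\Delta\phi\,\Delta\psi+T_g(\nabla\phi,\nabla\psi)\big)\,dv_g,
\]
where $T_g=\frac23R_g\,g-2\Ric_g$. We write $E_g(\phi)=E_g(\phi,\phi)$ and often omit $g$. Like the
Dirichlet energy of a surface, $E_g$ depends only on the conformal class $[g]$. We call $[g]$
\emph{positive} if $E_g(\phi)>0$ for all nonconstant $\phi$. By \cite{Gur}, this holds when the Yamabe
constant and the total $Q$-curvature are nonnegative.

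Let $\Mc(M)$ be the set of nonzero finite nonatomic measures on $M$. As in Kokarev's treatment of
surfaces \cite{Kok}, for a finite measure $\mu$ and $k\geq0$ we put
\begin{equation}\label{eq:def}
  \lambda_k(\mu)=\inf_{V}\max_{\phi\in V\setminus\{0\}}\frac{E(\phi)}{\int\phi^2\,d\mu},
  \qquad \bl_k(\mu)=\mu(M)\lambda_k(\mu).
\end{equation}
Here $V$ runs over the $(k+1)$-dimensional subspaces of $C^\infty(M)$ on which $\int\phi^2d\mu$ is positive
definite. For $\tilde g\in[g]$, the numbers $\lambda_k(dv_{\tilde g})$ are the eigenvalues of
$P_{\tilde g}$. Consider
\[
  \Lambda_k^*(M,[g])=\sup_{\tilde g\in[g]}\bl_k(dv_{\tilde g})
  \quad\text{and}\quad
  \Lambda_k(M,[g])=\sup_{\mu\in\Mc(M)}\bl_k(\mu).
\]
By a \emph{generalized metric} we mean a measure $f\,dv_g$ with $f\in L^1(M)$ and $f>0$ a.e. This includes
conformal metrics with conical points.

For the Laplacian on a closed surface, $\Lambda_1^*$ is attained in every conformal class by a metric with
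at most finitely many conical points, induced by a harmonic map into a sphere \cite{NS,Pet}. For higher
eigenvalues, the only obstruction is the formation of spherical bubbles \cite{KNPP}. The four-dimensional
problem was introduced by P\'erez-Ayala \cite{Per}. He proved that $\Lambda_k^*$ is finite, that the round
metric is maximal on $\Sph^4$, where $\Lambda_1^*=64\pi^2$, and that a smooth conformally extremal metric
admits a map into a sphere by eigenfunctions. Such maps are called extrinsic conformal-harmonic. He left
open the general existence and regularity theory of maximal metrics.

The description of extremal metrics has since been extended to all critical GJMS operators \cite{PT,Kim}.
The existence theory of \cite{HPP} concerns operators of order smaller than the dimension, so it does not
cover our case. The recent preprint \cite{QB} begins a study of the existence of quasi-biharmonic maps and
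conformally extremal metrics with a compactness theory for approximate solutions.

We first describe the maximizers. We need only the one-sided local condition
\begin{equation}\label{eq:locmax}
  \bl_k(\mu+\rho\,dv_g)\leq\bl_k(\mu)\qquad\text{for all $\rho\geq0$ with $\|\rho\|_{L^2}$ small}.
\end{equation}
It holds if $\mu$ attains $\Lambda_k$. It also holds if $\mu$ is a generalized metric attaining
$\Lambda_k^*>0$; see Section~\ref{sec:forms}.

\begin{theorem}\label{thm:structure}
Let $\mu\in\Mc(M)$ satisfy \eqref{eq:locmax}, with $\lambda=\lambda_k(\mu)>0$. Assume that $[g]$ is
positive or that $\mu$ is a generalized metric. Then there are $N<\infty$ and
$u\in C^{1,1}\cap H^3(M,\R^N)$ such that
\begin{equation}\label{eq:obstacle}
  Pu=\lambda u\mu,\qquad |u|\geq1\ \text{ on }M,\qquad |u|=1\ \text{ on }\supp\mu .
\end{equation}
In addition:
\begin{itemize}
  \item $\sup_x\int d(x,y)^{-2}d\mu(y)<\infty$. In particular, $\mu(B_r(x))\leq Cr^2$, $\mu\in H^{-1}(M)$,
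  and the map $H^2(M)\to L^2(\mu)$ is compact;
  \item $u$ is smooth outside $\supp\mu$ and in the interior of $\{|u|=1\}$. In that interior,
  $\lambda\mu=(u\cdot Pu)\,dv_g$.
\end{itemize}
\end{theorem}

The system \eqref{eq:obstacle} is the Euler--Lagrange system of $E$ for maps that avoid the open unit
ball. For the scalar biharmonic obstacle problem, $C^{1,1}$ regularity is due to Frehse \cite{Fre}; see also
\cite{CF}.

\subsection{Existence of maximizing measures}

\begin{theorem}\label{thm:existence}
Let $[g]$ be positive. Then $\Lambda_1(M,[g])=\Lambda_1^*(M,[g])\geq64\pi^2$. If the inequality is strict,
every maximizing sequence of probability measures in $\Mc(M)$ has a subsequence converging weak-$*$ to a
maximizer $\mu\in\Mc(M)$, and Theorem~\ref{thm:structure} applies to $\mu$.
\end{theorem}

For example, the Fubini--Study metric on $\mathbb{CP}^2$ has $\bl_1=96\pi^2$.
Corollary~\ref{cor:both} below shows that the strict inequality holds on a $C^0$-dense set of positive
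metrics.

\subsection{Conformal classes without maximal metrics}

For the Laplacian, the analogue of \eqref{eq:obstacle} forces $|u|\equiv1$ by the maximum principle
\cite[Theorem~1.1]{Vin}. The next theorem shows that for the Paneitz operator the map may be forced to
leave the sphere.

\begin{theorem}\label{thm:nonexistence}
Let $M$ be any closed connected four-manifold and let $K\geq1$. There is a set $\mathcal{O}_K$ of smooth
metrics on $M$, open in the $C^\infty$ topology and dense in the $C^0$ topology, with the following
properties for all $g\in\mathcal{O}_K$ and $1\leq k\leq K$.
\begin{itemize}
  \item If $\mu\in\Mc(M)$, $\supp\mu=M$ and $\lambda=\lambda_k(\mu)>0$, then the equation $Pu=\lambda u\mu$
  has no continuous solution $u\in H^2(M,\R^N)$ with $|u|\equiv1$, for any $N$.
  \item If $\Lambda_k^*(M,[g])>0$, then it is not attained by any smooth or generalized metric in $[g]$.
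\end{itemize}
\end{theorem}

\begin{remark}\label{rem:extremal}
By \cite[Theorem~1.1]{Per}, the first assertion rules out all smooth conformally extremal metrics for a
positive $\lambda_k$ with $k\leq K$, whether maximal or not. Moreover, if $\lambda_k(dv_g)>0$, the metrics of
$\mathcal{O}_K$ approximating $g$ can be chosen with $\lambda_k>0$ as well.
\end{remark}

The nonexistence is not caused by bubbling. It persists when all maximizing sequences subconverge to
maximizers:

\begin{corollary}\label{cor:both}
Let $K\geq1$. Among the metrics on $M$ with positive conformal class, there is a $C^\infty$-open and
$C^0$-dense subset on which the following hold.
\begin{itemize}
  \item $\Lambda_1=\Lambda_1^*>64\pi^2$, and this value is attained by a measure in $\Mc(M)$.
  \item For $1\leq k\leq K$, every measure in $\Mc(M)$ attaining $\Lambda_k$ vanishes on a nonempty open set.
\end{itemize}
In particular, such classes exist on $\Sph^4$, arbitrarily $C^0$-close to the round one.
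\end{corollary}

\subsection{Discussion of the method}

We follow the scheme introduced by Vinokurov \cite{Vin} for weighted Laplace and Steklov eigenvalues: one
passes to a maximizer of the relaxed problem and differentiates there. At that stage $H^2\to L^2(\mu)$ is not
known to be compact, so $\lambda_k(\mu)$ may lie at the edge of the essential spectrum. The key observation
of \cite{Vin} is that compact perturbations still produce true eigenfunctions. This gives a map $u$ with
values in $\ell^2$ and $|u|\geq1$.

Two further ingredients are needed in dimension four. The first is a regularity argument that uses the
inequality $|u|\geq1$ itself, since it cannot be improved to an equality. The second is a local obstruction
to $|u|\equiv1$. We insert into $M$ tiny copies of a metric $h$ on $\R^4$ that is Euclidean outside a ball.
Near one of them, a sphere-valued eigenmap would blow up to a nonconstant map $v$ with $P_hv=0$ and
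$P_h|v|^2\leq0$. We attach to $h$ a polarization matrix, in the spirit of P\'olya and Szeg\H{o} \cite{PS},
and show that no such $v$ exists if this matrix is nondegenerate and indefinite. If its trace is positive,
the same insertion raises $\Lambda_1$ above $64\pi^2$.

We do not determine whether $\Lambda_1>64\pi^2$ for every positive class other than the round one, and we
make no claim about the existence of maximizing measures for $k\geq2$.

\section{Preliminaries}

The equation $Pu=u\nu$ means that $E(u,\phi)=\int u\phi\,d\nu$ for all test functions $\phi$. For maps
into $\ell^2$, equations are read componentwise and energies are summed over the components. On $\R^4$,
$B_r$ is the ball of radius $r$ about $0$, and $\nabla$ is the Euclidean derivative. We often use Hardy's
inequality $\int|x|^{-2}|\nabla\phi|^2\leq\int|\nabla^2\phi|^2$ for $\phi\in C_c^\infty(\R^4)$.

\subsection{Measures as bilinear forms}\label{sec:forms}

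Points have zero $H^2$-capacity. Indeed, let $\chi\colon\R\to[0,1]$ be smooth, with $\chi=0$ on
$(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $p\in M$, the functions
\begin{equation}\label{eq:cutoff}
  \chi_j=\chi\big({-j^{-1}}\log d(p,\cdot)\big)
\end{equation}
equal $1$ near $p$, their supports shrink to $p$, and $\|\chi_j\phi\|_{H^2}\to0$ for each smooth $\phi$.

Call an open set $U$ \emph{$\nu$-stable} if $\int\phi^2d\nu\leq E(\phi)$ for all $\phi\in C_c^\infty(U)$.
The next lemma is the fourth-order version of \cite[Section~2.4]{Vin}.

\begin{lemma}\label{lem:stable}
Let $\mu\in\Mc(M)$, $\lambda=\lambda_k(\mu)>0$ and $\nu=\lambda\mu$.
\begin{enumerate}
  \item[(a)] Among any $k+1$ disjoint open sets $U_i$ with $E\geq0$ on $C_c^\infty(U_i)$, one is $\nu$-stable.
  \item[(b)] Every point has a $\nu$-stable neighborhood, and $b(\phi,\psi)=\int\phi\psi\,d\mu$ extends to a
  bounded form on $H^2(M)$.
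  \item[(c)] If $[g]$ is positive or $\mu$ is a generalized metric, then $E+cb$ is an equivalent inner
  product on $H^2(M)$ for some $c>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) fails, there are $k+1$ functions with disjoint supports and $0\leq E(\phi_i)<\lambda b(\phi_i)$.
Their span gives $\lambda_k(\mu)<\lambda$.

For (b), note that $E\geq0$ on functions supported in a small ball. If $E(\phi)<\lambda b(\phi)$, the same
holds for $(1-\chi_j)\phi$ with $j$ large, because $\mu(\{p\})=0$. So if $p$ had no stable neighborhood, we
would find $k+1$ such functions with disjoint supports near $p$, contradicting (a). Boundedness of $b$
follows by a partition of unity.

If (c) fails, there are $\phi_n$ with $\|\phi_n\|_{H^2}=1$ and $E(\phi_n)+nb(\phi_n)\leq1/n$. By G\aa rding's
inequality, a subsequence has a nonzero weak limit $\phi$. Lower semicontinuity gives $E(\phi)\leq0$ and
$b(\phi)=0$. This is impossible under either assumption.
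\end{proof}

We integrate $H^2$ functions against $\mu$ by means of the map $H^2(M)\to L^2(\mu)$ given by (b). In case
(c), the numbers $(\lambda_i(\mu)+c)^{-1}$ are the max-min values of the bounded self-adjoint operator
$(E+cb)^{-1}b$. Hence $\lambda_i$ is continuous under perturbations of $E$ and $b$ that are small in the norm
of forms on $H^2$. This covers $L^2$-small changes of density.

If $f\,dv_g$ is a generalized metric with $\lambda_k>0$, replacing $f$ by $\min(f,n)$ does not decrease
$\lambda_k$, and $\min(f,n)$ is an $L^2$-limit of smooth positive densities. Thus
$\bl_k(f\,dv_g)\leq\Lambda_k^*$. This justifies the claim made after \eqref{eq:locmax}.

\subsection{The first variation}

The following proposition is a consequence of the formula for compact perturbations in
\cite[Section~1.3]{Vin} and Clarke's multiplier rule. We include a direct proof.

\begin{proposition}\label{prop:variation}
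Under the assumptions of Theorem~\ref{thm:structure}, suppose that $\mu(M)=1$. Then there is
$u\in H^2(M,\ell^2)$ with $Pu=\lambda u\mu$, $\int|u|^2d\mu\leq1$ and $|u|\geq1$ a.e.\ on $M$.
\end{proposition}

\begin{proof}
Let $q=E-\lambda b$, and let $Z\subset H^2(M)$ be the kernel of this bilinear form. The values
$\lambda_i(\mu)<\lambda$ are isolated eigenvalues, and there are at most $k$ of them. Let $H'$ be the
$b$-orthogonal complement of their eigenfunctions. By the spectral theorem, $q\geq0$ on $H'$, and every
$\phi\in H'$ with $q(\phi)=0$ belongs to $Z$.

Fix $\rho\geq0$ in $L^2(M)$ and put $m=\int\rho$. The form $\rho(\phi)=\int\rho\phi^2$ is compact on
$H^2$. By \eqref{eq:locmax}, for small $t>0$ there is a $(k+1)$-dimensional space on which $b+t\rho$ is
positive definite and
\[
  E\leq\Big(\frac{\lambda}{1+tm}+t^2\Big)(b+t\rho).
\]
It contains some $\phi_t\in H'$ with $b(\phi_t)+t\rho(\phi_t)=1$. The $\phi_t$ are bounded in $H^2$ by
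Lemma~\ref{lem:stable}(c), and
\[
  0\leq q(\phi_t)\leq\lambda t\big(\rho(\phi_t)-m\big)+O(t^2).
\]
Since $q$ is weakly lower semicontinuous on $H'$ and $\rho$ is compact, a weak limit $\phi$ as $t\to0$
satisfies
\begin{equation}\label{eq:onedir}
  \phi\in Z,\qquad b(\phi)\leq1,\qquad\int\rho\phi^2\geq\int\rho .
\end{equation}

On $Z$, the form $b$ is equivalent to the $H^2$ inner product. Put
\[
  \mathcal{K}=\Big\{\sum_i\phi_i^2\ :\ \phi_i\in Z,\ \sum_ib(\phi_i)\leq1\Big\}\subset L^2(M).
\]
This is the image of the set of positive operators on $(Z,b)$ of trace at most $1$, which is convex and
weak-$*$ compact. Every $\rho\in L^2$ defines a compact form, so $\mathcal{K}$ is convex and weakly compact.
If $\mathcal{K}$ did not meet $\{f\in L^2:f\geq1\}$, the Hahn--Banach theorem would give $\rho\geq0$ with
$\sup_{f\in\mathcal{K}}\int\rho f<\int\rho$. This contradicts \eqref{eq:onedir}. We take $u=(\phi_i)$ for an
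element of the intersection.
\end{proof}

\subsection{A decay estimate}

For a map $u$ on a Euclidean ball about $0$, set
\[
  \Phi(r)=\int_{B_r}\Big(|\nabla^2u|^2+\frac{|\nabla u|^2}{|x|^2}\Big)dx .
\]

\begin{lemma}\label{lem:decay}
Let $g$ be a metric on $B_{r_0}$ such that
\[
  C_0^{-1}\leq g\leq C_0,\qquad |x||\nabla g|+|x|^2|\nabla^2g|\leq C_0,\qquad
  E_g(\phi)\geq C_0^{-1}\int|\nabla^2\phi|^2\ \text{ on }C_c^\infty(B_{r_0}).
\]
Let $B_{r_0}$ be $\nu$-stable, and let $u\in H^2(B_{r_0},\ell^2)$ satisfy $P_gu=u\nu$, $|u|\geq1$ a.e., and
$|u|=1$ $\nu$-a.e. Then there are $C,\alpha>0$, depending only on $C_0$, such that
\begin{enumerate}
  \item[(a)] $\Phi(r)\leq C(r/s)^{2\alpha}\Phi(s)$ for $r\leq s\leq r_0$;
  \item[(b)] $\Phi(r_0/4)\leq C$ if $|u|=1$ a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $E_g(\phi,\psi)=\int\sum a_{\beta\gamma}\partial^\beta\phi\,\partial^\gamma\psi\,dx$, where
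$1\leq|\beta|,|\gamma|\leq2$ and $|a_{\beta\gamma}|\leq C|x|^{|\beta|+|\gamma|-4}$.

(a) We use Widman's hole-filling argument \cite{Wid}. Let $2r\leq r_0$, $A=B_{2r}\setminus B_r$ and
$D=\Phi(2r)-\Phi(r)$. Let $\bar u$ be the mean of $u$ on $A$, and put $\phi=u-\bar u$. Since $|u|\geq1$,
Poincar\'e's inequality gives
\[
  1-|\bar u|^2\leq\frac1{|A|}\int_A|\phi|^2\leq CD.
\]
Therefore, $\nu$-a.e.,
\begin{equation}\label{eq:half}
  u\cdot\phi=\tfrac12\big(|\phi|^2+1-|\bar u|^2\big)\leq\tfrac12|\phi|^2+CD .
\end{equation}
Let $\eta\in C_c^\infty(B_{2r})$ be a standard cutoff equal to $1$ on $B_r$. The integrands of
$E_g(\eta\phi)$ and $E_g(u,\eta^2\phi)$ agree outside $A$, so these quantities differ by at most $CD$.
Stability gives $\int\eta^2d\nu\leq E_g(\eta)\leq C$ and $\int|\eta\phi|^2d\nu\leq E_g(\eta\phi)$. By the
equation and \eqref{eq:half},
\[
  E_g(\eta\phi)\leq\int\eta^2\,u\cdot\phi\,d\nu+CD\leq\tfrac12E_g(\eta\phi)+CD .
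\]
Coercivity and Hardy's inequality now give $\Phi(r)\leq CD$. Hence $\Phi(r)\leq\frac{C}{C+1}\Phi(2r)$, and (a)
follows by iteration.

(b) Rescale so that $r_0=1$. Take $\eta$ as above with $r=1/4$, and put $Y^2=\int\eta^4|\nabla^2u|^2$. Since
$|\nabla u|^2=-u\cdot\Delta u$, we have $\int\eta^2|\nabla u|^2\leq CY$. Also,
$E_g(u,\eta^4u)=\int\eta^4d\nu\leq C$. In the difference $E_g(\eta^2u)-E_g(u,\eta^4u)$, every term contains a
derivative of $\eta$, so this difference is at most
\[
  C\int\big(\eta^3|\nabla^2u||\nabla u|+\eta^2|\nabla^2u|+\eta^2|\nabla u|^2+1\big)\leq C(Y^{3/2}+1).
\]
On the other hand, $Y^2\leq CE_g(\eta^2u)+C(Y+1)$. Thus $Y$ and $E_g(\eta^2u)$ are bounded, and so is
$\Phi(1/4)$.
\end{proof}

Suppose that the lemma applies, with fixed constants, on the balls of radius $r_0$ centered at all points of
a region. By Poincar\'e's inequality and Campanato's criterion, $u$ is then H\"older continuous there. Its
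H\"older seminorm is bounded by a constant times the $H^1$ norm of $\nabla u$ on a larger region.

\subsection{The polarization matrix}\label{sec:polar}

Let $\cD$ be the space of functions $\eta$ on $\R^4$ with $\nabla\eta\in L^4$ and $\nabla^2\eta\in L^2$,
modulo constants. Its norm is $\|\nabla^2\eta\|_{L^2}=\|\Delta\eta\|_{L^2}$, and $C_c^\infty(\R^4)$ is dense
in it. Stereographic projection identifies $\cD$ with $H^2(\Sph^4)/\R$, and $E_0(\eta):=\int|\Delta\eta|^2dx$
with the Paneitz energy of the round sphere.

Let $h$ be a smooth metric on $\R^4$ that is Euclidean outside $B_1$ and satisfies $E_h\geq\frac12E_0$ on
$\cD$. Its \emph{polarization matrix} is the symmetric matrix $\cC$ with quadratic form
\[
  \cC(\xi)=\min_{\eta\in\cD}E_h(\xi\cdot x+\eta),\qquad\xi\in\R^4 .
\]
The minimum is attained at $\xi\cdot X$, where $X=(X_1,\dots,X_4)$, $X_i-x_i\in\cD$ and $P_hX_i=0$.

\begin{lemma}\label{lem:expansion}
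After adding a constant vector to $X$, we have, as $r=|x|\to\infty$,
\begin{equation}\label{eq:expansion}
  X=x-\frac{\cC x}{8\pi^2r^2}+O(r^{-2}),
\end{equation}
and the expansion can be differentiated. If $P_hv=0$ and the mean of $v^2$ on $\partial B_r$ is $O(r^2)$,
then $v=\xi\cdot X+\mathrm{const}$ for some $\xi\in\R^4$.
\end{lemma}

\begin{proof}
Outside $B_1$, expand in spherical harmonics. A biharmonic function has radial factors
$r^{l},r^{l+2},r^{-l},r^{-l-2}$ in degree $l\geq1$, and $1,r^2,\log r,r^{-2}$ in degree $0$. A solution of
$P_hv=0$ has no logarithmic term, since the divergence theorem gives
$\int_{\partial B_r}\partial_r\Delta v=0$. Hence $X=x+Ax/r^2+O(r^{-2})$ for some matrix $A$, and
$\Delta X=-4Ax/r^4+O(r^{-4})$. Integration by parts yields
\[
  \cC_{ij}=E_h(X_i,x_j)
  =\lim_{r\to\infty}\int_{\partial B_r}\big(\Delta X_i\,\partial_rx_j-x_j\,\partial_r\Delta X_i\big)
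  =-8\pi^2A_{ij}.
\]
Under the growth assumption, $v=\xi\cdot x+\mathrm{const}+O(r^{-1})$. Then $v-\xi\cdot X$ lies in $\cD$ and
is annihilated by $P_h$. It is constant by coercivity.
\end{proof}

For $\theta\in C_c^\infty(B_1)$, consider the metrics
\begin{equation}\label{eq:model}
  h_t=e^{2t\theta}dx_1^2+e^{-2t\theta}dx_2^2+dx_3^2+dx_4^2 .
\end{equation}
By Hardy's inequality, $|E_{h_t}-E_0|\leq CtE_0$ on $\cD$. So the polarization matrix $\cC_t$ of $h_t$ is
defined for small $t$.

\begin{lemma}\label{lem:model}
One can choose $\theta$ so that, for all small $t>0$, the matrix $\cC_t$ is nondegenerate, indefinite and of
positive trace.
\end{lemma}

\begin{proof}
For $\ell=\xi\cdot x$, we have $\cC_t(\xi)=E_{h_t}(\ell)-\|P_{h_t}\ell\|_*^2$, where the norm is dual to
$E_{h_t}$ on $\cD$. Each term of the integrand of $E_{h_t}(\ell)$ contains exactly two derivatives of
$\theta$. The part linear in $t$ therefore integrates to zero, and an integration by parts gives
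\[
  E_{h_t}(\ell)=t^2\int q_\xi(\nabla\theta)\,dx+O(t^3),
\]
where $q_\xi$ is a quadratic form with constant coefficients. Similarly,
$P_{h_t}\ell=t\,p_\xi(\partial)\theta+O(t^2)$, where $p_\xi$ is a homogeneous cubic polynomial. The remainder
is supported in $B_1$ and has mean zero, so it is $O(t^2)$ in $\cD^*$. By Plancherel's theorem,
\begin{equation}\label{eq:symbol}
  \cC_t(\xi)=t^2\int m_\xi(\zeta)|\hat\theta(\zeta)|^2d\zeta+O(t^3),\qquad
  m_\xi(\zeta)=q_\xi(\zeta)-\frac{p_\xi(\zeta)^2}{|\zeta|^4}.
\end{equation}
The symbol $m_\xi$ is continuous, even and homogeneous of degree $2$.

To evaluate it at $\zeta=e_4$, only the terms in which all derivatives are in the $x_4$ direction matter. We
may thus compute with $t\theta=F(x_4)$. Then the volume form is Euclidean and $\Delta_{h_t}\ell=0$. In the
natural orthonormal frame, $\Ric=\diag(-F'',F'',0,-2F'^2)$, and $R=-2F'^2$. The integrand of $E_{h_t}(\ell)$
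is
\[
  \xi_1^2e^{-2F}\big(2F''-\tfrac43F'^2\big)+\xi_2^2e^{2F}\big({-2F''}-\tfrac43F'^2\big)
  -\tfrac43\xi_3^2F'^2+\tfrac83\xi_4^2F'^2,
\]
and $P_{h_t}\ell=-\frac83\xi_4(F'^2)'$ has no term linear in $F$. Hence $p_\xi(e_4)=0$. Since
$\pm2e^{\mp2F}F''$ equals $4e^{\mp2F}F'^2$ up to a derivative, we obtain
\[
  m_\xi(e_4)=\tfrac43\big(2\xi_1^2+2\xi_2^2-\xi_3^2+2\xi_4^2\big).
\]
Now take $\theta=\theta_0(x)\cos(nx_4)$ with $0\neq\theta_0\in C_c^\infty(B_1)$. As $n\to\infty$, the integral
in \eqref{eq:symbol}, divided by $n^2\|\theta\|_{L^2}^2$, tends to $m_\xi(e_4)$. This form has the three
required properties, and they are open conditions. It suffices to fix $n$ large.
\end{proof}

We fix such a $\theta$ for the rest of the paper.

\subsection{Insertion of the model metric}

Let $p_0,\dots,p_K\in M$ be distinct. Choose disjoint charts centered at these points, with
$g_{ab}(0)=\delta_{ab}$. For small $\eps>0$, define a metric $g_\eps$ by
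\begin{equation}\label{eq:insert}
  (g_\eps)_{ab}(x)=g_{ab}(x)+(h_t)_{ab}(x/\eps)-\delta_{ab}
\end{equation}
in each chart, and by $g_\eps=g$ elsewhere. In each chart, the rescaled metrics $(g_\eps)_{ab}(\eps x)$
converge to $h_t$ in $C^\infty_{\mathrm{loc}}(\R^4)$. Also $\|g_\eps-g\|_{C^0}\leq Ct$. By H\"older's and
Sobolev's inequalities,
\begin{equation}\label{eq:close}
  |E_{g_\eps}(\phi)-E_g(\phi)|
  \leq Ct\sum_i\int_{B_\eps(p_i)}\big(|\nabla^2\phi|^2+\eps^{-2}|\nabla\phi|^2\big)
  \leq Ct\|\nabla\phi\|^2_{H^1(M)},
\end{equation}
with constants independent of $t$ and $\eps$.

For a finite measure $\sigma$ on $\R^4$ with bounded density, put
\[
  \Var_\sigma(\eta)=\inf_{c\in\R}\int(\eta-c)^2d\sigma,\qquad
  \Lambda(h_t)=\sup_\sigma\ \sigma(\R^4)\inf_{\eta\in\cD}\frac{E_{h_t}(\eta)}{\Var_\sigma(\eta)} .
\]
The round measure $\sigma_0=16(1+|x|^2)^{-4}dx$ has mass $8\pi^2/3$, and the first two nonzero Paneitz
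eigenvalues of $\Sph^4$ are $24$ and $120$. In particular, $\Lambda(h_0)\geq64\pi^2$.

\begin{lemma}\label{lem:insert}
Let $[g]$ be positive, and let $t\geq0$ be small enough, depending on $g$ and the charts. Then $[g_\eps]$ is
positive for small $\eps$, and $\liminf_{\eps\to0}\Lambda_1^*(M,[g_\eps])\geq\Lambda(h_t)$.
\end{lemma}

\begin{proof}
Positivity means that $E_g(\phi)\geq c\|\nabla\phi\|_{H^1}^2$. By \eqref{eq:close}, this persists for
$g_\eps$, uniformly in $\eps$.

Restricting $\sigma$ to a ball decreases $\Var_\sigma$, so it suffices to consider compactly supported
$\sigma$. Let $\mu_\eps$ be the image of $\sigma$ under $x\mapsto\eps x$ in the chart at $p_0$. It has bounded
density, so $\bl_1(\mu_\eps)\leq\Lambda_1^*(M,[g_\eps])$.

Suppose that $\Var_{\mu_\eps}(\phi_\eps)=1$ and that $E_{g_\eps}(\phi_\eps)$ is bounded. Along a subsequence
and modulo constants, $\phi_\eps$ converges weakly in $H^2(M)$ to some $\phi$. Likewise, the functions
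$\phi_\eps(\eps x)$ in the chart at $p_i$ converge weakly in $H^2_{\mathrm{loc}}$ to some $\eta_i\in\cD$, and
$\Var_\sigma(\eta_0)=1$. By Rellich's theorem, the part of $E_{g_\eps}(\phi_\eps)$ that involves $T$
converges to the sum of the corresponding parts of $E_g(\phi)$ and of the $E_{h_t}(\eta_i)$. For the
nonnegative part $\int(\Delta\phi_\eps)^2$, use lower semicontinuity on the disjoint sets $B_{L\eps}(p_i)$ and
$M\setminus\bigcup_iB_{1/L}(p_i)$, and then let $L\to\infty$. We obtain
\[
  \liminf E_{g_\eps}(\phi_\eps)\geq E_g(\phi)+\sum_iE_{h_t}(\eta_i)\geq E_{h_t}(\eta_0).
\]
This proves the lemma.
\end{proof}

\section{Proofs of the main results}

\subsection{Maximizing measures}

\subsubsection{Theorem~\ref{thm:structure}}

Normalize $\mu(M)=1$, put $\nu=\lambda\mu$, and take $u$ from Proposition~\ref{prop:variation}.

\emph{Step 1: $|u|=1$ $\mu$-a.e.} In a chart, let $u_\eps$ be a standard mollification of $u$. Since
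$|u|\geq1$ a.e., Poincar\'e's inequality gives
\[
  1-|u_\eps(x)|^2\leq C\eps^{-4}\int_{B_\eps(x)}|u-u_\eps(x)|^2\leq C\|\nabla u\|^2_{L^4(B_\eps(x))},
\]
which tends to zero uniformly in $x$. Locally, $u_\eps\to u$ in $H^2$, and hence in $L^2(\mu)$. Thus
$|u|\geq1$ $\mu$-a.e. Equality holds $\mu$-a.e.\ because $\int|u|^2d\mu\leq1$.

\emph{Step 2: continuity.} By Lemma~\ref{lem:stable}(b) and compactness of $M$, Lemma~\ref{lem:decay} applies
on all coordinate balls of some fixed small radius. Hence $u\in C^{0,\beta}$ for some $\beta>0$. The
mollifications converge uniformly, so the continuous representative agrees $\mu$-a.e.\ with the image of $u$
in $L^2(\mu)$. This proves \eqref{eq:obstacle}.

\emph{Step 3: $C^{1,1}$ regularity.} The partial inverse of $P$ is a classical pseudodifferential operator
with principal symbol $|\xi|^{-4}$. With $d=d(x,y)$, its kernel $G$ therefore satisfies
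\begin{equation}\label{eq:green}
  G=-\frac{\log d}{8\pi^2}+O(1),\qquad|\nabla_x^jG|\leq Cd^{-j}\quad(j=1,2),\qquad
  -\Delta_xG=\frac1{4\pi^2d^2}+O(d^{-1}).
\end{equation}
Up to a smooth map with components in $\ker P$, we have
\begin{equation}\label{eq:rep}
  u(x)=\int G(x,y)u(y)\,d\nu(y).
\end{equation}

Suppose that $u\in C^{0,\beta}$ with $0<\beta\leq1$. Let $x_0\in\supp\mu$, $e=u(x_0)$ and $w=u\cdot e$. Then
$w(x_0)=1$ and, since $|u|\geq1$,
\begin{equation}\label{eq:lower}
  w=\tfrac12\big(|u|^2+1-|u-e|^2\big)\geq1-Cr^{2\beta}\quad\text{on }B_r(x_0).
\end{equation}
Put $I(r)=\int(r+d(x_0,y))^{-2}d\nu(y)$. On a ball of fixed radius about $x_0$ we have $w\geq1/2$. So
\eqref{eq:green} and \eqref{eq:rep} give, for small $r$,
\[
  -\Delta w\geq L:=cI(r)-C\quad\text{on }B_r(x_0),
\]
with constants independent of $x_0$. On small balls, $\Delta d(x_0,\cdot)^2\leq10$. If $L>0$, the function
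$w+L\,d(x_0,\cdot)^2/10$ is thus superharmonic on $B_r(x_0)$. The minimum principle and \eqref{eq:lower} then
give $Lr^2\leq Cr^{2\beta}$. In all cases,
\begin{equation}\label{eq:I}
  I(r)\leq Cr^{2\beta-2}.
\end{equation}
In particular, $\nu(B_r)\leq Cr^{2\beta}$ for balls centered on $\supp\mu$, and hence for all balls.

By \eqref{eq:green}, \eqref{eq:rep} and a dyadic decomposition, this growth bound implies that
$u\in C^{0,2\beta}$ if $2\beta<1$, and that $u$ is Lipschitz if $2\beta>1$. Lowering $\beta$ slightly to avoid
$2\beta=1$, we reach $\beta=1$ in finitely many steps. Letting $r\to0$ in \eqref{eq:I} now gives
$\int d(x_0,y)^{-2}d\nu(y)\leq C$ on $\supp\mu$. For any $x\in M$, a nearest point $x_0\in\supp\mu$ satisfies
$d(x_0,y)\leq2d(x,y)$ for all $y\in\supp\mu$. So the bound holds on all of $M$, and $\nabla^2u$ is bounded by
\eqref{eq:green}.

\emph{Step 4: the remaining assertions.} The Newtonian energy $\iint d^{-2}d\mu\,d\mu$ is finite, so
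$\mu\in H^{-1}$. Hence $Pu\in H^{-1}$ and $u\in H^3$. Multiplication $H^2\times H^2\to H^1$ is compact, because
$H^2$ embeds compactly in $W^{1,3}\cap L^6$. Therefore $b$ is a compact form, and the eigenspace of $\lambda$
is finite-dimensional. After a rotation of $\ell^2$, $u$ takes values in some $\R^N$.

Outside $\supp\mu$, we have $Pu=0$, so $u$ is smooth there. On an open set where $|u|=1$, we have
$\nu=(u\cdot Pu)\,dv_g$. Expanding $P|u|^2=0$ expresses $u\cdot Pu$ as a sum of products of $\nabla^iu$ and
$\nabla^ju$ with smooth coefficients, where $i,j\geq1$ and $i+j\leq4$. Since $u\in C^{1,1}\cap H^3$, it follows
that $Pu\in L^2_{\mathrm{loc}}$. The $L^p$ and Schauder estimates then give smoothness. \qed

\subsubsection{Theorem~\ref{thm:existence}}

Lemma~\ref{lem:insert} with $t=0$ gives $\Lambda_1\geq\Lambda_1^*\geq64\pi^2$. We may therefore assume that
$\Lambda_1>64\pi^2$. Let $\mu_n\in\Mc(M)$ be probability measures with $\lambda_1(\mu_n)\to\Lambda_1$, and
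pass to a subsequence converging weak-$*$ to $\mu$. Testing with a fixed space $V$ in \eqref{eq:def} shows that
$\lambda_1(\mu)\geq\Lambda_1$. We exclude atoms by the alternative used for surfaces in \cite{Kok,Pet}.

If $0<\mu(\{p\})<1$, the spaces spanned by $1$ and the functions $\chi_j$ from \eqref{eq:cutoff} give
$\lambda_1(\mu)=0$, a contradiction.

Suppose that $\mu=\delta_p$. Work in a chart centered at $p$ with $g_{ab}(0)=\delta_{ab}$, and choose $r_n\to0$
with $\mu_n(B_{r_n})\to1$. Let $\Pi\colon\R^4\to\Sph^4$ be the inverse stereographic projection. Hersch's lemma
\cite{Her} states that a nonatomic measure on a sphere has a M\"obius image with center of mass zero. It gives
$a_n\in\R^4$ and $s_n>0$ such that
\[
  \Pi_n(x)=\Pi\big((x-a_n)/s_n\big)\quad\text{satisfies}\quad\int_{B_{r_n}}\Pi_n\,d\mu_n=0.
\]
The oscillation of $\Pi_n$ on $B_{r_n}$ is then at least $1$, while $|\nabla\Pi_n|\leq C/(s_n+|x-a_n|)$. Hence
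$s_n+|a_n|\leq Cr_n$. It follows that $\Pi_n\to e:=\Pi(\infty)$ in $C^2_{\mathrm{loc}}(\R^4\setminus\{0\})$ and
that $\nabla\Pi_n\to0$ in $L^2_{\mathrm{loc}}(\R^4)$.

Fix a cutoff $\eta$ supported in the chart and equal to $1$ near $p$, and put $w_n=e+\eta(\Pi_n-e)$. Then
$E_g(w_n)\to E_0(\Pi)=64\pi^2$, and the sum of the $\mu_n$-variances of the components of $w_n$ tends to $1$.
Hence $\limsup\lambda_1(\mu_n)\leq64\pi^2$, again a contradiction.

Thus $\mu$ is nonatomic, and it attains $\Lambda_1$. By Theorem~\ref{thm:structure}, $\mu\in H^{-1}$. Its heat
regularizations are smooth positive densities that converge to $\mu$ in $H^{-1}$, and therefore in the norm of
forms on $H^2$. So $\Lambda_1^*=\Lambda_1$. \qed

\subsection{Nonexistence of maximal metrics}

Throughout this subsection, $h=h_t$ and $\cC=\cC_t$, with $t>0$ small enough for Lemma~\ref{lem:model}.

\subsubsection{A local obstruction}

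\begin{lemma}\label{lem:liouville}
Let $v\in L^2_{\mathrm{loc}}(\R^4,\ell^2)$ satisfy $P_hv=0$ and $P_h|v|^2\leq0$. Then $v$ is constant.
\end{lemma}

\begin{proof}
By elliptic regularity, $v$ is smooth. Let $F(r)$ be the mean of $|v|^2$ on $\partial B_r$. For $r>1$ we have
$\Delta^2F\leq0$, so $r^3(\Delta F)'$ is nonincreasing. Integrating, we get first $\Delta F\leq C$ and then
$F\leq Cr^2$ for $r\geq2$.

By Lemma~\ref{lem:expansion}, the components of $v$ have the form $\xi_i\cdot X+c_i$. Since $1,X_1,\dots,X_4$
are linearly independent, the sequences $(\xi_i)$ and $(c_i)$ are square-summable. Put
$Q=\sum_i\xi_i\otimes\xi_i\geq0$. Then $P_h|v|^2=P_h\langle QX,X\rangle$, and \eqref{eq:expansion} gives
\[
  \langle QX,X\rangle=\langle Qx,x\rangle-\frac{\langle Qx,\cC x\rangle}{4\pi^2r^2}+O(r^{-1}).
\]
Write $\langle Qx,\cC x\rangle/r^2=\kappa+Y(x/r)$, where $\kappa\in\R$ and $Y$ is a spherical harmonic of
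degree $2$. Since $\Delta^2\big(Y(x/r)\big)=64r^{-4}Y$, we obtain
\[
  0\geq P_h|v|^2=-\frac{16}{\pi^2r^4}Y(x/r)+O(r^{-5}).
\]
Thus $Y\geq0$. As $Y$ has mean zero, $Y=0$.

Let $z_1,\dots,z_4$ be an orthonormal eigenbasis of $\cC$, with eigenvalues $\gamma_j$. We have shown that
$\gamma_j\langle Qz_j,z_j\rangle=\kappa$ for each $j$. The $\gamma_j$ take both signs and $Q\geq0$, so
$\kappa=0$. No $\gamma_j$ vanishes, so $\tr Q=0$. Hence all $\xi_i=0$.
\end{proof}

\begin{proposition}\label{prop:local}
There are $R_t>1$ and $\delta_t>0$ with the following property. Let $g$ be a smooth metric on
$\overline{B}_{R_t}$ with $\|g-h\|_{C^4}<\delta_t$. Then $E_g\geq0$ on $C_c^\infty(B_{R_t})$. Moreover, if
$B_{R_t}$ is $\nu$-stable and a continuous map $u\in H^2(B_{R_t},\ell^2)$ satisfies $P_gu=u\nu$ and
$|u|\equiv1$, then $\nu(B_1)=0$.
\end{proposition}

\begin{proof}
For large $n$, all metrics on $\overline{B}_n$ within $C^4$-distance $n^{-10}$ of $h$ satisfy the metric
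assumptions of Lemma~\ref{lem:decay} with one constant $C_0$. This holds on $B_n$ and on the unit balls
contained in it. We show that $R_t=n$ and $\delta_t=n^{-10}$ work for some large $n$. Otherwise, there are
counterexamples $(g_n,\nu_n,u_n)$ on $B_n$, with $\nu_n(B_1)>0$. Below, $L>1$ is arbitrary, $n$ is large
depending on $L$, and the constants may depend on $L$.

\emph{Step 1: small oscillation.} By both parts of Lemma~\ref{lem:decay}, the function $\Phi$ of $u_n$
satisfies $\Phi(L)\leq Cn^{-2\alpha}$. The H\"older estimate following that lemma gives
\begin{equation}\label{eq:osc}
  \osc_{B_L}u_n\to0\quad\text{for every }L.
\end{equation}
Let $\bar u_n$ be the mean of $u_n$ on $B_1$, and set
\[
  e_n=\frac{\bar u_n}{|\bar u_n|},\qquad w_n=1-u_n\cdot e_n=\tfrac12|u_n-e_n|^2,\qquad
  \tau_n^2=\int_{B_1}|u_n-e_n|^2 .
\]
Then $\tau_n\to0$. Also $\tau_n>0$, since otherwise $u_n$ is constant on $B_1$ and $\nu_n(B_1)=0$. By
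\eqref{eq:osc},
\begin{equation}\label{eq:super}
  P_{g_n}w_n=-(u_n\cdot e_n)\nu_n\leq-\tfrac12\nu_n\quad\text{on }B_{2L}.
\end{equation}

\emph{Step 2: a doubling estimate.} Put $s=4L^2-|x|^2$. Let $\psi=e^{-A/s}$ on $B_{2L}$ and $\psi=0$
elsewhere. For large $A$, the $j$th derivative of $e^{-A/s}$ in $s$ is $(A/s^2)^je^{-A/s}(1+O(s/A))$, and
$\nabla s$ does not vanish for $x\neq0$. So we can choose $A$, independently of $n$, such that
\[
  P_{g_n}\psi\geq c\,(A/s^2)^4\psi\quad\text{for }1\leq|x|<2L.
\]
By \eqref{eq:super}, $\int w_nP_{g_n}\psi\,dv_{g_n}\leq0$. Since $w_n\geq0$, this gives the first of the
estimates
\begin{equation}\label{eq:doubling}
  \int_{B_L}w_n\leq C\tau_n^2,\qquad\nu_n(B_L)\leq C\tau_n^2 .
\end{equation}
The second follows by testing \eqref{eq:super} with a cutoff and using the first on $B_{2L}$.

\emph{Step 3: the limit.} Put $v_n=(u_n-e_n)/\tau_n$. By \eqref{eq:doubling}, $v_n$ is bounded in
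$L^2_{\mathrm{loc}}$. For $\phi\in C_c^\infty(B_L,\ell^2)$ we have
$E_{g_n}(v_n,\phi)=\tau_n^{-1}\int u_n\cdot\phi\,d\nu_n$. Hence \eqref{eq:doubling}, the Cauchy--Schwarz
inequality and stability give
\begin{equation}\label{eq:two}
  |E_{g_n}(v_n,\phi)|\leq C\|\phi\|_{H^2}\quad\text{and}\quad
  |E_{g_n}(v_n,\phi)|\leq C\tau_n\|\phi\|_{L^\infty}.
\end{equation}
By the first bound and interior elliptic estimates, $v_n$ is bounded in $H^2_{\mathrm{loc}}(\R^4,\ell^2)$.

The target is infinite-dimensional, so we rotate it to obtain compactness. Choose a sequence
$f_j\in C_c^\infty(\R^4)$ that contains a dense subset of $L^2(B_L)$ for each integer $L$. By the Gram--Schmidt
process, we may compose $v_n$ with an orthogonal transformation of $\ell^2$ so that
$\int v_nf_j\in\R^j\subset\ell^2$ whenever $j\leq n$ and $\supp f_j\subset B_n$. Along a subsequence, these
vectors converge for every $j$. Therefore each coefficient of $v_n$ in the Neumann eigenbasis of $B_L$
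converges in $\ell^2$. The tails of this expansion are uniformly small by the $H^1$ bound. Thus $v_n\to v$
strongly in $L^2_{\mathrm{loc}}(\R^4,\ell^2)$.

The second bound in \eqref{eq:two} gives $P_hv=0$, and \eqref{eq:super} gives $P_h|v|^2\leq0$. Moreover,
$\int_{B_1}|v|^2=1$. Finally, $|\bar u_n-e_n|=1-|\bar u_n|$ is the mean of $w_n$ on $B_1$, which is
$O(\tau_n^2)$. So $v$ has mean zero on $B_1$ and is not constant. This contradicts Lemma~\ref{lem:liouville}.
\end{proof}

\subsubsection{Theorem~\ref{thm:nonexistence}}

Let $\mathcal{O}_K$ be the set of metrics $g$ for which there are a small $t>0$, embeddings
$\iota_0,\dots,\iota_K\colon\overline{B}_{R_t}\to M$ with disjoint images, and constants $c_i>0$ such that
\[
  \|c_i\,\iota_i^*g-h_t\|_{C^4}<\delta_t\quad\text{for all }i .
\]
This set is open. For any metric $g$ and any small $t$, it contains the metric $g_\eps$ from \eqref{eq:insert}
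once $\eps$ is small. Since $\|g_\eps-g\|_{C^0}\leq Ct$, it is $C^0$-dense. The inequality $\lambda_k(dv_g)>0$
means that $E_g$ is coercive on a closed subspace of $H^2$ of codimension $k$. By \eqref{eq:close}, it is
preserved for small $t$, as claimed in Remark~\ref{rem:extremal}.

Let $g\in\mathcal{O}_K$, $k\leq K$ and $\lambda=\lambda_k(\mu)>0$. Suppose that $u$ is a continuous solution
of $Pu=\lambda u\mu$ with $|u|\equiv1$. By Lemma~\ref{lem:stable}(a), one of the balls $\iota_i(B_{R_t})$ is
$\lambda\mu$-stable. By conformal invariance and Proposition~\ref{prop:local}, $\mu(\iota_i(B_1))=0$. So
$\supp\mu\neq M$, which proves the first assertion.

A generalized metric attaining $\Lambda_k^*>0$ has full support and satisfies \eqref{eq:locmax}. The map given
by Theorem~\ref{thm:structure} would then have $|u|\equiv1$, which we have just excluded. \qed

\subsubsection{Corollary~\ref{cor:both}}

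It remains to obtain the strict inequality. This is where the trace of $\cC$ enters.

\begin{lemma}\label{lem:gap}
For all small $t>0$, we have $\Lambda(h_t)>64\pi^2$.
\end{lemma}

\begin{proof}
Let $W$ be the first eigenspace of the round sphere. It is spanned by the five components of $\Pi$, whose
gradients at $0$ are $2e_1,\dots,2e_4$ and $0$. Put $\kappa=4\tr\cC/\sigma_0(\R^4)>0$. The quadratic form
$f\mapsto\cC(\nabla f(0))-\kappa\int f^2d\sigma_0$ on $W$ is then traceless.

Consider the map that sends a spherical harmonic $\rho$ of degree $2$ on $\Sph^4$ to the form
$f\mapsto\int f^2\rho\,d\sigma_0$. It is an injective linear map into the traceless forms on $W$, and both
spaces have dimension $14$. So we can choose $\rho$ with
\begin{equation}\label{eq:rho}
  24\int f^2\rho\,d\sigma_0=\cC(\nabla f(0))-\kappa\int f^2d\sigma_0\qquad\text{for all }f\in W.
\end{equation}
For small $s>0$, let $\sigma_s=(1+s^2\rho)\sigma_0$, and let $E_s(\phi)=E_h(\phi(s\,\cdot))$. We claim that
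\begin{equation}\label{eq:claim}
  E_s(\phi)\geq\big(24+\tfrac12\kappa s^2\big)\Var_{\sigma_s}(\phi)\qquad\text{for all }\phi\in\cD
\end{equation}
when $s$ is small. Since $\sigma_s$ has mass $8\pi^2/3$, the lemma follows from \eqref{eq:claim} by taking for
$\sigma$ the image of $\sigma_s$ under $x\mapsto x/s$.

Suppose that \eqref{eq:claim} fails for functions $\phi_s$ along a sequence $s\to0$. Normalize so that
$\int\phi_s\,d\sigma_0=0$ and $\int\phi_s^2\,d\sigma_0=1$. Write $\phi_s=f_s+\psi_s$, where $f_s\in W$ and
$\psi_s\perp W$ in $L^2(\sigma_0)$. With $D_s=E_s-E_0$, we obtain
\begin{equation}\label{eq:fail}
  E_0(\psi_s)-24\int\psi_s^2\,d\sigma_0+D_s(\phi_s)
  \leq s^2\Big(\frac\kappa2+24\int\phi_s^2\rho\,d\sigma_0\Big)+O(s^4).
\end{equation}
The next eigenvalue is $120$, so $24\int\psi_s^2d\sigma_0\leq\frac15E_0(\psi_s)$. By Hardy's inequality,
\[
  |D_s(\phi_s)|\leq Ct\int_{B_s}\big(|\nabla^2\phi_s|^2+s^{-2}|\nabla\phi_s|^2\big)
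  \leq Ct\big(s^2+E_0(\psi_s)\big).
\]
For small $t$, \eqref{eq:fail} therefore implies $E_0(\psi_s)=O(s^2)$. Along a subsequence,
\[
  f_s\to f\ \text{ in }W,\qquad \psi_s/s\rightharpoonup\psi\ \text{ in }H^2(\Sph^4),\qquad
  \eta_s:=\psi_s(s\,\cdot)/s\rightharpoonup\eta\ \text{ in }\cD.
\]
Here $\int f^2d\sigma_0=1$, and $\psi$ is orthogonal to $W$ and to the constants.

Put $\xi=\nabla f(0)$. Then $(f_s(sx)-f_s(0))/s\to\xi\cdot x$ in $C^2(\overline B_1)$. Since $h$ is Euclidean
outside $B_1$, rescaling gives
\[
  s^{-2}\big(E_0(\psi_s)+D_s(\phi_s)\big)=E_h(\xi\cdot x+\eta_s)+o(1).
\]
Apply lower semicontinuity separately on $\{|x|<L\}$ and $\{|x|>1/(Ls)\}$, and let $L\to\infty$. The lower limit
of the right-hand side is at least
\[
  E_h(\xi\cdot x+\eta)+E_0(\psi)\geq\cC(\xi)+24\int\psi^2d\sigma_0.
\]
We now divide \eqref{eq:fail} by $s^2$, pass to the limit and use \eqref{eq:rho}. This gives
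\[
  \cC(\xi)\leq\frac\kappa2+24\int f^2\rho\,d\sigma_0=\cC(\xi)-\frac\kappa2,
\]
a contradiction.
\end{proof}

Consider the set of $g\in\mathcal{O}_K$ such that $[g]$ is positive and $\Lambda_1^*(M,[g])>64\pi^2$. It is open,
because positivity is an open condition and $\lambda_1$ of a fixed smooth measure depends continuously on $g$.
Given any metric with positive class, choose first $t$ and then $\eps$ small. By Lemmas~\ref{lem:insert}
and~\ref{lem:gap}, the metric $g_\eps$ belongs to this set, which is therefore $C^0$-dense among such metrics.

On this set, $\Lambda_1$ is attained by Theorem~\ref{thm:existence}. If a measure of full support attained
$\Lambda_k$ for some $k\leq K$, the map given by Theorem~\ref{thm:structure} would satisfy $|u|\equiv1$. This
contradicts Theorem~\ref{thm:nonexistence}. \qed

\end{document}
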